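\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\owe}{\mathcal{O}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ghilb}{G\text{-}\mathrm{Hilb}}

\title{Crepant resolutions as moduli of $G$-constellations\\
without variation of GIT quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
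\maketitle

\begin{abstract}
For a finite Abelian subgroup $G\subset \mathrm{SL}(3,\C)$, Craw and Ishii showed that each projective crepant resolution of $\C^3/G$ is a moduli space $\mc M_\theta$ of stable $G$-constellations. This paper gives a short proof that uses neither flops nor wall crossing. We extend the tautological line bundles across the fibre over the origin by maximising a quadratic function on the lattice of compact divisors, and we read off $\theta$ from Hilbert polynomials. Two further propositions remove the Abelian assumption, recovering a theorem of Yamagishi.
\end{abstract}

\section{Introduction}

For a finite subgroup $G\subset \mathrm{SL}(3,\C)$, set $X=\C^3/G$, and let $R$ be the regular representation and $R(G)$ the representation ring. A \emph{$G$-constellation} is a module over the skew group algebra $A=\C[x,y,z]\rtimes G$ whose underlying representation is $R$. Given a parameter $\theta$ in
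\[
\Theta=\{\,\theta\in\Hom_\Z(R(G),\Q)\mid \theta(R)=0\,\},
\]
a $G$-constellation $F$ is \emph{$\theta$-stable} if $\theta(S)>0$ for all submodules $0\neq S\subsetneq F$, and \emph{$\theta$-semistable} if $\theta(S)\geq 0$ for all such $S$. When the two notions agree, $\theta$ is called \emph{generic}, and King's construction~\cite{King} gives a fine moduli space $\mc M_\theta$ of $\theta$-stable $G$-constellations. One such space is the $G$-Hilbert scheme $\ghilb$, which is a crepant resolution of $X$ by Bridgeland, King and Reid~\cite{BKR}. Our purpose is to give a direct proof of the following result.

\begin{theorem}[Craw--Ishii~\cite{CI}]
\label{thm:main}
Let $G\subset \mathrm{SL}(3,\C)$ be finite and Abelian. Every projective crepant resolution $\tau\colon Y\to X$ is isomorphic over $X$ to $\mc M_\theta$ for some generic $\theta\in\Theta$.
\end{theorem}

The original proof joins $\ghilb$ to $Y$ by flops and realises each flop by moving $\theta$. This requires a classification of the walls in $\Theta$, a study of their unstable loci, a rigidity theorem for representations of the McKay quiver, and the description of certain wall crossings as spherical twists. Ishii and Ueda~\cite{IU} carried the method over to dimer models. Yamagishi~\cite{Yam2} proved the theorem for all finite $G\subset \mathrm{SL}(3,\C)$ by the same strategy, with additional input from Cox rings. In this paper $Y$ stays fixed, and we construct the universal family and the parameter on $Y$ itself.

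The argument has two steps. Over $X\setminus\{0\}$ the resolution $Y$ agrees with $\ghilb$, so there we already have a tautological bundle, and the first step is to extend its dual to $Y$. An ample line bundle $L$ assigns a degree $d(W)$ to each compactly supported sheaf $W$. We call an extension $T$ \emph{balanced} if it has maximal degree, in the sense that its compactly supported quotients have $d\geq 0$ and its compactly supported enlargements $T'/T$ have $d\leq 0$. A line bundle has a balanced extension because the form $D\mapsto L\cdot D^2$ is negative definite on compact divisors. Playing the two inequalities against each other gives $\RR\!\Hom(T,T)=A$, so the fibres $F_y$ of $T^\vee$ are $G$-constellations.

The second step is to set
\[
\vartheta(M)=d\big(T\otimes^\LL_A M\big)
\]
for each finite-dimensional $A$-module $M$. If $S$ is a submodule of $F_y$ then $T\otimes^\LL_AS$ has cohomology only in degrees $0$ and $-1$. The first sheaf is a quotient of a balanced bundle and the second comes from an enlargement of one, so both contribute to $\vartheta(S)$ with the correct sign. Hence every $F_y$ is stable, and a standard argument identifies $Y$ with $\mc M_\theta$ for generic rational $\theta$ near $\vartheta$.

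The proof is complete by the end of \S\ref{sec:proof}. It uses that $G$ is Abelian only in Corollary~\ref{coro:abelian}, and \S\ref{sec:nonabelian} proves that corollary for every $G$. Thus we also obtain:

\begin{theorem}[Yamagishi~\cite{Yam2}]
\label{thm:general}
Theorem~\ref{thm:main} holds for every finite subgroup $G\subset \mathrm{SL}(3,\C)$.
\end{theorem}

Several of the ideas have precedents. For a line bundle, the two balancing conditions are essentially the divisorial inequalities for a GIT chamber found in \cite[\S5.3]{CI}. There they constrain $\theta$ once the bundles are known, whereas we solve them for the bundles. The form $L\cdot D^2$ also appears in \cite[\S8]{CI}. Improving a sheaf by modifying it along a divisor goes back to Langton~\cite{Langton}, and balanced extensions are close relatives of the optimal extensions of Chen and Sun~\cite{CS} on the blow-up of a point. The use of a quadratic function was suggested by the tropical view of stability parameters in Bocklandt's survey~\cite{Bocklandt} and by Fock's theta function formula for dimer weights~\cite{Fock}. Families of $G$-constellations on a prescribed resolution were studied by Logvinenko~\cite{Log} and Yamagishi~\cite{Yam1}. For cones over del Pezzo surfaces, Nordskova and Van den Bergh~\cite{NV} show that every noncommutative crepant resolution comes from a tilting bundle, a statement analogous to Proposition~\ref{prop:tilting}. None of these results is used below. Finally, Lemma~\ref{lemma:points} and the surjectivity argument in \S\ref{sec:proof} adapt arguments from \cite[\S6, \S8]{BKR}.

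\medskip

\noindent\textbf{Conventions} Throughout, $\tau\colon Y\to X$ is a projective crepant resolution and $L$ is a very ample line bundle on $Y$. We write $E=\tau^{-1}(0)$ and $U=Y\setminus E$, with inclusion $j\colon U\to Y$. Sheaves are coherent, except for those built using $j_*$, and points are closed. The bounded derived categories of sheaves on $Y$ and of finitely generated left $A$-modules are $D(Y)$ and $D(A)$. The group $G$ need not be Abelian unless we say so.

\section{The tautological bundle away from the origin}

This section lists the results that we quote and describes the bundle on $U$ that is to be extended.

\subsection{Background}
\label{sec:background}

The algebra $A$ is finite over its centre $\C[X]$ and has global dimension three. Beyond textbook algebraic geometry, we rely on three facts.

\begin{enumerate}
\item (King~\cite{King}.) For generic $\theta$, the fine moduli space $\mc M_\theta$ exists and is of finite type. As usual, its tangent space at $F$ is $\Ext^1_A(F,F)$.

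\item (Bridgeland--King--Reid~\cite{BKR}.) The scheme $Y_0=\ghilb$ is a projective crepant resolution of $X$. If $\mc R$ is its tautological bundle, with fibre the $G$-constellation $H^0(\owe_Z)$ at a $G$-cluster $Z$, then $\RR\Gamma(\mc R\otimes -)\colon D(Y_0)\to D(A)$ is an equivalence.

\item (Serre duality, see \cite[\S3, \S4]{BKR}.) Since $\omega_Y$ is trivial, we have $\Hom^i(\alpha,\beta)\cong\Hom^{3-i}(\beta,\alpha)^*$ for $\alpha,\beta\in D(Y)$ if one of them has compact support. The same formula holds for finite-dimensional $A$-modules.
\end{enumerate}

The bundle $T_0=\mc R^\vee$ carries a right action of $A$, and the equivalence in (2) has left adjoint $T_0\otimes^\LL_A-$. Evaluating the unit of the adjunction at $A$ shows that the action induces an isomorphism
\begin{equation}
\label{eqn:bkr}
A\cong\RR\!\Hom(T_0,T_0).
\end{equation}

\subsection{The bundle $T_U$}

The next lemma is well known.

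\begin{lemma}
\label{lemma:U}
Up to isomorphism, $U\to X\setminus\{0\}$ is independent of $Y$. Its fibres have dimension at most one.
\end{lemma}
\begin{proof}
The stabiliser of a nonzero vector is conjugate to a subgroup of $\mathrm{SL}(2,\C)$, so near each singular point $X\setminus\{0\}$ is analytically the product of a Du Val singularity and a disc. Repeatedly blowing up the reduced singular locus gives a crepant resolution $U'\to X\setminus\{0\}$ that is locally the product of the minimal resolution and a disc.

Being crepant resolutions, $U$ and $U'$ are isomorphic in codimension one \cite[\S3.8]{KM}. They are also isomorphic over the generic point of each singular curve, by uniqueness of minimal resolutions in dimension two. The transform $L'$ of $L$ on $U'$ therefore has positive degree on the curves over a general singular point, and hence on all contracted curves by the local product structure. Thus $L'$ is relatively ample, and $U$ and $U'$ are the relative Proj of the same sheaf of algebras $\bigoplus_{n\geq0}\tau_*L^n$.
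\end{proof}

As $X$ is affine, it follows that every compact divisor in $Y$ lies in $E$. The lemma also identifies $U$ with an open subset of $Y_0$, so we may set $T_U=T_0|_U$. Localising \eqref{eqn:bkr} on $X$ gives $\Ext^i(T_U,T_U)\cong H^i(\C^3\setminus\{0\},\owe)\otimes\C[G]$. In particular,
\begin{equation}
\label{eqn:TU}
\Hom(T_U,T_U)=A\quad\text{and}\quad \Ext^1(T_U,T_U)=0.
\end{equation}

\section{Balanced extensions}
\label{sec:balanced}

In this section we single out a class of extensions of $T_U$ to $Y$, show that they exist when $G$ is Abelian, and prove that they satisfy the analogue of \eqref{eqn:bkr}.

\subsection{The degree of a compactly supported sheaf}

For a compactly supported sheaf $W$ on $Y$, write $\chi(W\otimes L^n)=\frac12an^2+bn+c$ with $a,b,c\in\Q$, and define
\[
d(W)=\sqrt2\,a+b.
\]
This is additive in exact sequences, so it extends to compactly supported objects of $D(Y)$. The factor $\sqrt 2$ serves only to break ties. If $\dim W=2$ then $a>0$, so $d(W)$ is irrational. If $\dim W\leq1$ then $d(W)$ is the $L$-degree of the one-cycle of $W$. Thus
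\begin{gather}
\dim W\leq 1\ \Longrightarrow\ d(W)\geq0,\label{eqn:curves}\\
d(W)=0\iff W\text{ has finite length}.\label{eqn:zero}
\end{gather}

\begin{definition}
A reflexive sheaf $T$ on $Y$ is \emph{balanced} if
\begin{enumerate}
\item[(i)] $d(W)\geq0$ for every compactly supported quotient $W$ of $T$; and
\item[(ii)] $d(T'/T)\leq0$ for every torsion-free sheaf $T'\supseteq T$ such that $T'/T$ has compact support.
\end{enumerate}
\end{definition}

Until \S\ref{sec:nonabelian} we need this notion only for vector bundles.

\begin{lemma}
\label{lemma:sums}
$T_1\oplus T_2$ is balanced if and only if $T_1$ and $T_2$ are.
\end{lemma}
\begin{proof}
A quotient of $T_1$ is a quotient of the sum, and an enlargement $T_1'$ of $T_1$ gives the enlargement $T_1'\oplus T_2$. This proves `only if'. Conversely, a quotient of the sum is an extension of a quotient of $T_2$ by a quotient of $T_1$. Given $T'\supseteq T_1\oplus T_2$ as in (ii), let $T_1'$ and $T_2'$ be the kernel and image of the projection from $T'$ to the generic fibre of $T_2$. Then $T'/(T_1\oplus T_2)$ is an extension of $T_2'/T_2$ by $T_1'/T_1$. Now use additivity of $d$.
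\end{proof}

\subsection{Existence for line bundles}

\begin{proposition}
\label{prop:line}
For every line bundle $N$ on $Y$ there is a compactly supported divisor $D_0$ such that $N(D_0)$ is balanced.
\end{proposition}
\begin{proof}
On the finite rank lattice of compactly supported divisors, consider the function
\[
q(D)=\tfrac12\,L\cdot D^2+L\cdot(N+\sqrt2\,L)\cdot D.
\]
A general $H\in|L|$ is a smooth surface that maps birationally to its image in $X$. If $D\neq0$ then $D|_H$ is a nonzero divisor contracted by this map, so $L\cdot D^2=(D|_H)^2<0$ by \cite[Lemma~3.40]{KM}. The quadratic part of $q$ is therefore negative definite, and $q$ attains its maximum at some $D_0$.

For a line bundle $M$ and an effective compact divisor $D'$, Riemann--Roch gives $\chi(M|_{D'})=\frac12M\cdot(M-D')\cdot D'+\chi(\owe_{D'})$. Taking $M=N(D)\otimes L^n$ yields
\begin{equation}
\label{eqn:q}
d\big(N(D)|_{D'}\big)=L\cdot\big(N+D+\sqrt2\,L-\tfrac12D'\big)\cdot D'=q(D)-q(D-D').
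\end{equation}
Put $T=N(D_0)$. The cases $D=D_0$ and $D=D_0+D'$ show that
\[
d(T|_{D'})\geq0\geq d\big(T(D')|_{D'}\big).
\]

A compactly supported quotient of $T$ has the form $T|_Z$. If $D'$ is the divisorial part of $Z$ then the surjection $T|_Z\to T|_{D'}$ has kernel of dimension at most one, so $d(T|_Z)\geq d(T|_{D'})\geq0$ by \eqref{eqn:curves}. If $T'$ is as in (ii) then $(T')^{\vee\vee}=T(D')$ for an effective compact divisor $D'$, and $T(D')/T'$ has dimension at most one. Hence $d(T'/T)\leq d(T(D')|_{D'})\leq0$.
\end{proof}

\begin{corollary}
\label{coro:abelian}
If $G$ is Abelian then $T_U$ extends to a balanced vector bundle on $Y$.
\end{corollary}
\begin{proof}
The action of $G$ splits $T_U$ into line bundles, one for each character. These extend to line bundles on $Y$ because $Y$ is smooth. Twist each one as in Proposition~\ref{prop:line}, which changes nothing on $U$, and apply Lemma~\ref{lemma:sums}.
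\end{proof}

\subsection{A vanishing result}

\begin{lemma}
\label{lemma:restrict}
Let $W$ be a quotient of a balanced sheaf $T$. The restriction map
\[
\Ext^i(W,T)\longrightarrow\Ext^i(W|_U,T|_U)
\]
is bijective for $i=0$ and injective for $i=1$.
\end{lemma}
\begin{proof}
Put $\widetilde T=j_*(T|_U)$. This is torsion-free, it contains $T$, and $\widetilde T/T$ is supported on $E$. The image of a map $W\to\widetilde T/T$ has the form $T'/T$ with $T'$ as in (ii), and it is also a quotient of $T$. So it has degree zero, and hence finite length by \eqref{eqn:zero}. Since $T$ is reflexive, $T'=T$. This proves that $\Hom(W,\widetilde T/T)=0$.

It follows that $\Hom(W,T)=\Hom(W,\widetilde T)=\Hom(W|_U,T|_U)$, and that $\Ext^1(W,T)$ injects into $\Ext^1(W,\widetilde T)$. Finally, an extension of $W$ by $\widetilde T$ that splits on $U$ splits on $Y$, because a retraction onto $T|_U$ is adjoint to a retraction onto $\widetilde T$.
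\end{proof}

\begin{proposition}
\label{prop:tilting}
Let $T$ be a balanced vector bundle extending $T_U$. Then the action of $A$ extends to $T$ and induces an isomorphism $A\cong\RR\!\Hom(T,T)$.
\end{proposition}
\begin{proof}
Lemma~\ref{lemma:restrict} for $W=T$, together with \eqref{eqn:TU}, gives $\Hom(T,T)=A$ and $\Ext^1(T,T)=0$. The fibres of $\tau$ have dimension at most two and $X$ is affine, so $H^i(Y,-)$ vanishes for $i\geq3$ and $H^2(Y,-)$ is right exact. It remains to show that $H^2(\mc E)=0$ for $\mc E=T^\vee\otimes T$.

Let $\mathfrak m$ be the ideal of a point $p\in X$ and let $Z$ be the scheme-theoretic fibre over $p$. Right exactness and Serre duality give
\[
H^2(\mc E)/\mathfrak mH^2(\mc E)\cong H^2(\mc E|_Z)\cong\Ext^1(T|_Z,T)^*.
\]
If $p\neq0$ then this vanishes because $\dim Z\leq1$. If $p=0$ then it vanishes by Lemma~\ref{lemma:restrict}, because $W=T|_Z$ is zero on $U$. Since $H^2(\mc E)$ is finitely generated over $\C[X]$, Nakayama's lemma completes the proof.
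\end{proof}

\section{Stability via Fourier--Mukai}
\label{sec:stability}

Throughout this section $T$ is a balanced vector bundle extending $T_U$. We show that $T^\vee$ is a family of $G$-constellations that are all stable for one explicit parameter.

\subsection{The family and its transform}

The functor $\Phi=\RR\!\Hom(T,-)\colon D(Y)\to D(A)$ has left adjoint $\Psi=T\otimes^\LL_A-$. The unit $M\to\Phi\Psi M$ is an isomorphism for $M=A$ by Proposition~\ref{prop:tilting}. Every object of $D(A)$ has a finite projective resolution, so
\begin{equation}
\label{eqn:unit}
\Phi\Psi\cong\mathrm{id}.
\end{equation}

For $y\in Y$, let $F_y=\Phi(\owe_y)$ be the fibre of $T^\vee$ at $y$. Its underlying representation is independent of $y$ and equals $R$ for $y\in U$, so $T^\vee$ is a flat family of $G$-constellations. The centre $\C[X]$ acts on $T$ through $\tau$, since it does so over $U$. Thus $F_y$ is supported on the orbit $\tau(y)$.

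\begin{lemma}
\label{lemma:signs}
Let $M$ be a finite-dimensional $A$-module. Then $\Psi M$ has compact support, its cohomology sheaves lie in degrees $-2,-1,0$, and
\[
d\big(\mc H^0(\Psi M)\big)\geq0\geq d\big(\mc H^{-2}(\Psi M)\big).
\]
\end{lemma}
\begin{proof}
An ideal of finite codimension in $\C[X]$ kills $M$, and hence kills the cohomology of $\Psi M$, so the support is compact. A projective resolution of $M$ represents $\Psi M$ by a complex
\[
P^{-3}\longrightarrow P^{-2}\longrightarrow P^{-1}\longrightarrow P^0
\]
whose terms are summands of finite sums of copies of $T$. They are balanced by Lemma~\ref{lemma:sums}. The first map is injective, since its kernel is a torsion subsheaf of a vector bundle. Now apply (i) to the quotient $\mc H^0(\Psi M)$ of $P^0$, and (ii) to the inclusion of $P^{-3}$ in the torsion-free sheaf $\ker(P^{-2}\to P^{-1})$.
\end{proof}

\begin{lemma}
\label{lemma:points}
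For every $y\in Y$ we have $\Psi F_y\cong\owe_y$.
\end{lemma}
\begin{proof}
Complete the counit to a triangle $\Psi F_y\to\owe_y\to\gamma\to\Psi F_y[1]$. By \eqref{eqn:unit} we have $\Phi\gamma=0$, so $\Hom^i(\Psi F_y,\gamma)=0$ for all $i$. Serre duality shows that the last map of the triangle is zero, so $\owe_y\cong\Psi F_y\oplus\gamma$. But $\owe_y$ is indecomposable, and $\Psi F_y\neq0$ by \eqref{eqn:unit}.
\end{proof}

\subsection{The stability parameter}

\begin{lemma}
\label{lemma:theta}
For a finite-dimensional $A$-module $M$, the number $\vartheta(M):=d(\Psi M)$ depends only on the representation of $G$ underlying $M$.
\end{lemma}
\begin{proof}
It suffices to prove this for each $\chi(\Psi M\otimes L^n)$. We have
\[
\RR\Gamma(\Psi M\otimes L^n)\cong\RR\Gamma(T\otimes L^n)\otimes^\LL_AM,
\]
and $\RR\Gamma(T\otimes L^n)$ is represented by a bounded complex of finitely generated projective right $A$-modules. Such a module is $eA^k$ for an idempotent matrix $e$, and $\dim(eA^k\otimes_AM)$ is the trace of $e$ on $M^k$. Multiply the actions of $x,y,z$ on $M$ by $t\in\C$. The trace is then an integer that varies continuously with $t$, so it is constant. At $t=0$ it depends only on the action of $G$.
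\end{proof}

Thus $\vartheta\in\Hom_\Z(R(G),\R)$. Lemma~\ref{lemma:points} gives $\vartheta(R)=d(\owe_y)=0$, so $\vartheta\in\Theta\otimes_\Q\R$.

\begin{proposition}
\label{prop:stable}
For every $y\in Y$ and every submodule $0\neq S\subsetneq F_y$ we have $\vartheta(S)>0$.
\end{proposition}
\begin{proof}
Put $Q=F_y/S$. Lemma~\ref{lemma:points} provides a triangle $\Psi S\to\owe_y\to\Psi Q$, whose cohomology sequence gives
\[
\mc H^{-2}(\Psi S)\cong\mc H^{-3}(\Psi Q)=0\quad\text{and}\quad\mc H^{-1}(\Psi S)\cong\mc H^{-2}(\Psi Q).
\]
By Lemma~\ref{lemma:signs},
\[
\vartheta(S)=d\big(\mc H^0(\Psi S)\big)-d\big(\mc H^{-2}(\Psi Q)\big)\geq0.
\]
If equality holds then both terms vanish, so the cohomology sheaves of $\Psi S$ have finite length by \eqref{eqn:zero}. Then $\dim S$, which equals $\chi(\RR\!\Hom(T,\Psi S))$ by \eqref{eqn:unit}, is divisible by the rank $|G|$ of $T$. This contradicts $0<\dim S<|G|$.
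\end{proof}

\begin{example}
For the singularity $\frac13(1,1,1)$, the resolution $Y$ is the total space of $\owe_{\mathbb P^2}(-3)$ and $E=\mathbb P^2$. With $L=\owe(1)$ we have $d(\owe_E(k))=k+\frac32+\sqrt2$, so $\owe(k)$ is balanced precisely for $k=0,-1,-2$, and $T$ is the sum of these three bundles. The functor $\Psi$ sends the corresponding simple modules at the origin to $\owe_E(-3)[2]$, $\Omega^1_E(-1)[1]$ and $\owe_E(-2)$, so
\[
\vartheta=\big(\sqrt2-\tfrac32,\ 2-2\sqrt2,\ \sqrt2-\tfrac12\big).
\]
For $y\in E$, the module $F_y$ has two nonzero proper submodules, on which $\vartheta$ takes the positive values $\sqrt2-\frac12$ and $\frac32-\sqrt2$.
\end{example}

\section{Proof of the main theorem}
\label{sec:proof}

Choose $T$ by Corollary~\ref{coro:abelian}, and define $F_y$ and $\vartheta$ as in \S\ref{sec:stability}. The nonzero proper subrepresentations $R'\subset R$ have finitely many classes in $R(G)$. None is proportional to $R$, because the trivial representation occurs exactly once in $R$. We may therefore choose $\theta\in\Theta$ off all the hyperplanes $\theta(R')=0$, and so close to $\vartheta$ that $\theta(R')>0$ whenever $\vartheta(R')>0$. Then $\theta$ is generic, and every $F_y$ is $\theta$-stable by Proposition~\ref{prop:stable}. The family $T^\vee$ defines a morphism
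\[
f\colon Y\longrightarrow\mc M_\theta,\qquad y\longmapsto F_y,
\]
over $X$. We show in three steps that $f$ is an isomorphism.

\medskip
\textsc{Step 1:} \emph{$f$ is injective.} Adjunction and Lemma~\ref{lemma:points} give
\begin{equation}
\label{eqn:ext}
\Ext^i_A(F_y,F_{y'})\cong\Ext^i(\owe_y,\owe_{y'}).
\end{equation}
In particular, $\Hom_A(F_y,F_{y'})=0$ for $y\neq y'$.

\medskip
\textsc{Step 2:} \emph{$f$ is surjective.} Suppose that a $\theta$-stable $G$-constellation $F$ is isomorphic to no $F_y$. Stability gives $\Hom_A(F,F_y)=\Hom_A(F_y,F)=0$ for all $y$. By Serre duality, $\Hom^i(\Psi F,\owe_y)=\Ext^i_A(F,F_y)$ vanishes unless $i=1,2$. So at each point of $Y$, the minimal free complex representing $\Psi F$ lies in degrees $-2$ and $-1$. Its cohomology is torsion, so $\Psi F\cong W[1]$, where $W$ is locally the cokernel of a square matrix. We have $W\neq0$ by \eqref{eqn:unit}, and therefore $\dim W=2$. On the other hand, $d(W)=-\vartheta(F)=-\vartheta(R)=0$. This contradicts \eqref{eqn:zero}.

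\medskip
\textsc{Step 3:} \emph{$\mc M_\theta$ is smooth.} Since $f$ is bijective, $\mc M_\theta$ is irreducible of dimension three. By \eqref{eqn:ext}, each of its tangent spaces $\Ext^1_A(F_y,F_y)$ has dimension three.

\medskip
A bijective morphism of smooth complex varieties is an isomorphism by Zariski's main theorem. This proves Theorem~\ref{thm:main}.\qed

\section{Removing the Abelian assumption}
\label{sec:nonabelian}

This section is not needed for Theorem~\ref{thm:main}. Its two propositions show that $T_U$ extends to a balanced vector bundle for every finite $G\subset\mathrm{SL}(3,\C)$. Using that bundle in \S\ref{sec:proof} proves Theorem~\ref{thm:general}.

\subsection{Existence in higher rank}

\begin{proposition}
The bundle $T_U$ extends to a balanced reflexive sheaf on $Y$.
\end{proposition}
\begin{proof}
Let $B$ and $B'$ be torsion-free sheaves that are identified over $U$, regarded as subsheaves of their common generic fibre. Define
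\[
d(B',B)=d(B'/B'')-d(B/B''),
\]
where $B''\subseteq B\cap B'$ is any subsheaf that agrees with both on $U$. This is independent of $B''$, and $d(B_1,B_2)+d(B_2,B_3)=d(B_1,B_3)$.

Suppose first that the rank is one. Put $N=B^{\vee\vee}$ and $N'=(B')^{\vee\vee}$, so that $N'=N(D)$ with $D$ compactly supported. Let $e(B)\in\Z_{\geq0}$ be the $L$-degree of the part of the one-cycle of $N/B$ that lies in $E$, and define $e(B')$ likewise. We claim that
\begin{equation}
\label{eqn:rankone}
d(B',B)=d(N',N)+e(B)-e(B').
\end{equation}
By additivity we may assume $B\subseteq B'$. The maps $B'/B\to N'/N$ and $N/B\to N'/B'$ then have the same kernel and the same cokernel, both supported on $E$ and of dimension at most one. Comparing one-cycles gives \eqref{eqn:rankone}. By \eqref{eqn:q} we have $d(N',N)=q(D)$. So for fixed $B$, only finitely many values of $d(B',B)$ exceed any given bound.

Now fix a torsion-free extension $T^\circ$ of $T_U$ and a complete flag in its generic fibre. The flag filters every torsion-free extension $T$ of $T_U$. The graded pieces $\mathrm{gr}_iT$ are torsion-free of rank one, their restrictions to $U$ do not depend on $T$, and
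\[
d(T,T^\circ)=\sum_i d(\mathrm{gr}_iT,\mathrm{gr}_iT^\circ).
\]
Hence $d(T,T^\circ)$ also takes only finitely many values above any bound, so it attains a maximum at some $T$. Since $d(T^{\vee\vee},T)\geq0$ by \eqref{eqn:curves}, we may take $T$ to be reflexive.

Maximality gives (i) and (ii) for sheaves supported on $E$. Any compactly supported sheaf is the direct sum of one supported on $E$ and one of dimension at most one supported in $U$. In (i) the second summand has nonnegative degree, and in (ii) it vanishes because $T$ is reflexive. Thus $T$ is balanced.
\end{proof}

\subsection{Local freeness}

\begin{proposition}
A balanced reflexive extension $T$ of $T_U$ is locally free.
\end{proposition}
\begin{proof}
A reflexive sheaf on a smooth threefold is locally free off a finite set, and its stalks have projective dimension at most one. If $T_y$ is not free then a minimal free resolution and Nakayama's lemma show that $\Ext^1(T_y,T_y)\neq0$. So we must show that the finite length sheaf $\mc Ext^1(T,T)$ vanishes. In the exact sequence
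\[
\Ext^1(T,T)\longrightarrow H^0\big(\mc Ext^1(T,T)\big)\longrightarrow H^2\big(\mc Hom(T,T)\big),
\]
the first term is zero by Lemma~\ref{lemma:restrict} and \eqref{eqn:TU}. The last term is $H^2(\mc E)$ for $\mc E=T^\vee\otimes T$, because $\mc E\to\mc Hom(T,T)$ is an isomorphism off a finite set.

As in Proposition~\ref{prop:tilting}, $H^2(\mc E)$ vanishes provided that $\Ext^1(\mc E|_Z,\owe_Y)=0$, where $Z$ is the scheme-theoretic fibre over the origin. As in Lemma~\ref{lemma:restrict}, this holds provided that $\Hom(\mc E,j_*\owe_U/\owe_Y)=0$. Now $j_*\owe_U/\owe_Y$ is the union of the sheaves $\owe_D(D)$ for effective compact divisors $D$. It is therefore enough to show that
\[
\Hom(T,\mc K)=0,\qquad\text{where }\mc K=\mc Hom\big(T^\vee,\owe_D(D)\big).
\]

Locally $\mc K$ embeds in a free $\owe_D$-module, so it has no nonzero subsheaf of finite length. Applying $\mc Hom(T^\vee,-)$ to $0\to\owe_Y\to\owe_Y(D)\to\owe_D(D)\to0$ shows that $\mc K$ contains $T(D)/T$ with finite colength. If $W$ is the image of a map $T\to\mc K$, then (i) and (ii) give
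\[
0\leq d(W)=d\big(W\cap(T(D)/T)\big)\leq0.
\]
Hence $W$ has finite length by \eqref{eqn:zero}, and so $W=0$.
\end{proof}

\end{document}
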